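# Finitely many trades suffice: a short proof of the Kharroubi–Pham liquidation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharroubi and Pham study portfolio liquidation when price impact depends on the time since the last trade. Their main theorem says that, even without a fixed fee, the optimal value is approached by strategies with finitely many trades, at strictly increasing times, and with positive liquidation value. We give a short, self-contained proof that needs no a priori estimates. It uses neither the bid–ask spread nor any concavity or growth condition on the utility. We also show that the original statement fails in two degenerate situations, and we prove it in all others.

## 1. Introduction

**Known results.** The theorem in question is Theorem 3.1 of Kharroubi and Pham [KP], the first result announced in their abstract. All references are to the arXiv version.

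Their proof rests on five preliminary results:

- a description of the admissible transactions;
- a comparison with the frictionless market;
- uniform integrability, obtained from a supersolution and Itô's formula;
- the value of the problem on the boundary;
- absolute summability of the orders, obtained from the spread.

It then truncates the strategy, treats the terminal date separately, removes simultaneous orders by induction, and applies Itô's formula again at the solvency boundary.

I know of no other proof. Guilbaud, Mnif and Pham [GMP] quote the resulting vanishing-fee limit from [KP]. Ma, Song, Xu and Zhang [MSXZ] obtain finitely many trades in a different model, with concave costs. For controlled diffusions, Bouchard and Nutz [BN] use a PDE comparison theorem to show, under certain conditions, that open and closed state constraints give the same value.

**What is new.** The proof below uses none of the five preliminary results.

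1. One truncation and Fatou's lemma give both finiteness and strictly increasing times (§3.1).
2. When the initial cash is nonnegative, scaling the orders gives a positive liquidation value (§3.2).
3. An investor who starts in debt waits for a small rise in the price and then replays the strategy (§3.3).

The hypotheses are weaker than in [KP], and the conclusion is stronger: the number of trades is bounded by a constant, and the liquidation value is bounded below by a positive constant. The convergence results [KP, Theorem 5.1(1) and Proposition 6.1] then take a few lines (§4). The viscosity characterizations in [KP] are separate results and are not treated here.

The proof also avoids two steps of [KP] that do not hold as written. Lemma 3.2 there bounds the liquidation value pathwise by the wealth of the untraded portfolio. This fails if one buys shares and the price rises. Step 3 of the proof of Theorem 3.1 asserts that zero liquidation value at a trading time forces zero terminal utility. But an investor who spends all cash on shares has zero liquidation value at that instant and can sell later.

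**Credit.** Truncating the sequence of orders, and the observation that orders with zero lag earn nothing, come from [KP]. Moving towards a strictly feasible point is a standard device in optimization. Lemma 2 is a version of Blackwell's principle of irrelevant information [B], and we include its proof.

## 2. The model and the theorem

Let $W$ be a Brownian motion with respect to a filtration $(\mathcal F_s)_{s\le T}$ satisfying the usual conditions. The filtration may be larger than that of $W$.

At time $t$ the investor holds cash $x\in\mathbb R$ and $y\ge0$ shares. The last trade took place at $\tau_0=t-\theta$, where $\theta\ge0$. The price is
$$P_s=p\exp\big(\sigma(W_s-W_t)+(\mu-\sigma^2/2)(s-t)\big),\qquad p,\sigma>0 .$$

An order of size $e$, placed with lag $u$ after the previous one, is executed at unit price $P_sf(e,u)$. The function $f$ takes values in $[0,\infty]$ and is given for all lags that can occur, $0\le u\le T-\tau_0$. (In [KP] trading times lie in $[0,T]$, so these lags are at most $T$.) We assume:

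- **(F1)** $f(\cdot,u)$ is nondecreasing and $f(0,u)=1$.
- **(F2)** $f(e,0)=0$ for $e<0$, and $f(e,0)=\infty$ for $e>0$.
- **(F3)** $f$ is continuous on $\{e\ne0,\ u>0\}$. For each $e<0$, $f(e,\cdot)$ is locally Lipschitz on $\{u>0\}$.
- **(U)** The utility $U:[0,\infty)\to[0,\infty)$ is nondecreasing and left-continuous. We put $U(\infty)=\sup U$.

All four follow from the hypotheses of [KP].

A *strategy* $\alpha$ is a finite or infinite sequence of orders $(\tau_k,\zeta_k)_{k\ge1}$. Here $t\le\tau_1\le\tau_2\le\dots\le T$ are stopping times and $\zeta_k$ is $\mathcal F_{\tau_k}$-measurable. The balances start from $(x_0,y_0)=(x,y)$ and satisfy
$$x_k=x_{k-1}-\zeta_kP_{\tau_k}f(\zeta_k,\tau_k-\tau_{k-1}),\qquad y_k=y_{k-1}+\zeta_k .$$
From order $k$ until the next order, the *liquidation value* is
$$L_s=x_k+y_kP_sf(-y_k,s-\tau_k).$$
Before the first order it equals
$$\ell_s=x+yP_sf(-y,s-\tau_0).$$
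If $\theta>0$, then $\ell$ is continuous. If $\theta=0$, then $\ell_s\ge\ell_t=x$. We assume throughout that $\ell_t\ge0$.

A strategy is *admissible* if the share position and the liquidation value stay nonnegative. By (F2), $L$ equals $x_k$ just after order $k$, and it is at least $x_k$ until the next order. So admissibility means
$$\ell\ge0\ \text{ on }[t,\tau_1],\qquad x_k\ge0\ \text{ and }\ y_k\ge0\quad(k\ge1).$$

Let $\mathcal A$ be the set of admissible strategies that end with no shares, and let $X(\alpha)$ be the terminal cash. For an infinite sequence we require $y_k\to0$ and put $X(\alpha)=\liminf x_k$. This agrees with [KP], where $X(\alpha)$ is the limit. The value of the problem is
$$v=\sup_{\alpha\in\mathcal A}\mathbb E\,U(X(\alpha)).$$

We compare $\mathcal A$ with two smaller classes.

- $\mathcal B$ consists of the strategies in $\mathcal A$ with a bounded number of orders and $\tau_0<\tau_1<\tau_2<\cdots$.
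- $\mathcal B_+$ consists of the strategies in $\mathcal B$ for which $L\ge\varepsilon$ on $[t,T]$, for some constant $\varepsilon>0$.

**Theorem.** *Let $t<T$.*

*(a) We have $v=\sup_{\alpha\in\mathcal B}\mathbb E\,U(X(\alpha))$.*

*(b) Suppose $\ell_t>0$. In the single case $x=0$, suppose also that $f(-y,u)>0$ for $\theta\le u<T-\tau_0$. Then $v$ equals*
$$v_+:=\sup_{\alpha\in\mathcal B_+}\mathbb E\,U(X(\alpha)).$$

The classes $\mathcal A^b_\ell$ and $\mathcal A^b_{\ell_+}$ of [KP] ask only for almost surely finitely many strictly increasing times and, in the second class, for $L>0$ on $[t,T)$. Thus
$$\mathcal B\subset\mathcal A^b_\ell\subset\mathcal A,\qquad \mathcal B_+\subset\mathcal A^b_{\ell_+}\subset\mathcal A,$$
and the theorem gives both identities of [KP, Theorem 3.1].

The condition $t<T$ and the proviso at $x=0$ are absent from [KP]. Section 5 shows that their statement is false if either is dropped. The proviso holds automatically for the exponential impact functions used in [KP] and [GMP].

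## 3. Proof

In both parts, only the inequality $v\le\sup$ needs proof.

A *plan* is a strategy with a bounded number $N$ of orders and $\tau_0<\tau_1<\dots<\tau_N<T$. It need not be admissible or end with no shares. Its *final cash* and its *margin* are
$$G=x_N,\qquad M=\min\Big(\inf_{[t,\tau_1]}\ell,\ x_1,\dots,x_N\Big).$$
We set $M=-\infty$ if $N=0$ or if some $y_k<0$.

Take a plan with $M\ge0$ and sell its remaining shares at $T$. The result is a strategy in $\mathcal B$ with terminal cash at least $G$.

### 3.1. Part (a): truncate and make one best sale

The most that one sale can raise from $z$ shares, per unit of price, is
$$R(z,u)=\max_{0\le q\le z}qf(-q,u).$$
For $u>0$ the function $qf(-q,u)$ is continuous. This includes $q=0$, since the function lies in $[0,q]$. Hence $R$ is continuous for $u>0$, and the smallest maximizer is a Borel function of $(z,u)$. Call the sale of this quantity the *best sale*. Note that $R$ is nondecreasing in $z$.

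Let $\alpha\in\mathcal A$. If it is finite, pad it with null orders at $T$. Choose constants $T_n\in(t,T)$ increasing to $T$. Define the plan $A_n$ as follows:

> Keep the orders of $\alpha$ with $k\le n$ and $\tau_{k-1}<\tau_k<T_n$. Then make the best sale at time $T_n$.

Whether order $k$ is kept is known at time $\tau_k$, so this is a plan.

Let $j(n)=\max\{0\le k\le n:\tau_k<T_n\}$. Among the first $j(n)$ orders we have deleted exactly those with lag zero. By (F2) and admissibility, such an order is not a purchase and earns nothing. Deleting it changes no other lag. So the cash balances are unchanged and the share balances do not decrease. In terms of the balances of $\alpha$,
$$G(A_n)\ \ge\ x_{j(n)}+P_{T_n}R\big(y_{j(n)},\,T_n-\tau_{j(n)}\big).\tag{1}$$

Also $M(A_n)\ge0$. This is clear if $x\ge0$. If $x<0$, then $\theta>0$, so the first order is kept unless $\tau_1\ge T_n$. In that case the only order is the best sale, which leaves cash at least $\ell_{T_n}\ge0$.

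We claim that $\liminf_n G(A_n)\ge X(\alpha)$ on every path.

- If all $\tau_k<T$, then $j(n)\to\infty$, and the claim follows from (1).
- Otherwise $\tau_j<T=\tau_{j+1}$ for some $j\ge0$, and $j(n)=j$ for large $n$. Orders after the $(j+1)$st have lag zero. Hence $X(\alpha)=x_{j+1}\le x_j+P_TR(y_j,T-\tau_j)$, which is the limit of the right side of (1).

By (U) and Fatou's lemma,
$$\liminf_n\mathbb E\,U(G(A_n))\ge\mathbb E\,U(X(\alpha)).\tag{2}$$
This proves (a). ∎

### 3.2. Part (b) for $x\ge0$: scale the orders

Assume from now on that $\ell_t>0$. By (2), it suffices to fix one plan $A=A_n$ and prove
$$v_+\ge\mathbb E\,U(G(A)).\tag{3}$$

**Lemma 1 (stop-loss).** *Every plan satisfies $v_+\ge\mathbb E[U(G);\,M>0]$.*

*Proof.* Fix $0<\varepsilon<\ell_t$. Follow the plan and sell the remaining shares at $T$, with two exceptions.

- If $\ell$ falls to $\varepsilon$ before the first order, sell everything and stop.
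- If an order would leave cash below $\varepsilon$ or a negative share balance, sell everything instead and stop.

The liquidation value is at least $\varepsilon$ up to the time of such a sale, so the sale leaves cash at least $\varepsilon$. The strategy therefore lies in $\mathcal B_+$. On $\{M>\varepsilon\}$ neither exception occurs, so $v_+\ge\mathbb E[U(G);M>\varepsilon]$. Let $\varepsilon\downarrow0$. ∎

Let $x\ge0$ and $0<\lambda<1$. The hypotheses of (b) give $\inf_{[t,\tau_1]}\ell>0$. We keep the trading times of $A$ and change the sizes. Choose the first size $\zeta_1'$ so that
$$x_1'>\lambda x_1,\qquad y_1'\ge\lambda y_1.\tag{4}$$

- If $x>0$, take $\zeta_1'=\lambda\zeta_1$ and use (5) below.
- If $x=0$, the first order is not a purchase, and every nonzero sale at $\tau_1$ of at most $y$ shares raises positive cash. Take $\zeta_1'=\zeta_1$ if $\zeta_1<0$, and $\zeta_1'=-(1-\lambda)y$ if $\zeta_1=0$.

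For $k\ge2$ take $\zeta_k'=\lambda\zeta_k$. By (F1), for either sign of $e$,
$$\lambda e\,f(\lambda e,u)\le\lambda\,e f(e,u).\tag{5}$$
Hence (4) propagates: $x_k'>\lambda x_k\ge0$ and $y_k'\ge\lambda y_k\ge0$ for all $k\ge1$.

The new plan has positive margin, so Lemma 1 gives $v_+\ge\mathbb E\,U(\lambda G(A))$. Letting $\lambda\uparrow1$ proves (3). ∎

### 3.3. Part (b) for $x<0$: wait for a rise, then replay

Now $\theta>0$. Scaling may fail, because the first sale may only just repay the debt. Instead we use two facts. Multiplying all prices by $1+\delta$ creates a margin of at least $\delta|x|$. And the price rises by that factor in a time much shorter than $\delta$.

Fix $H$ with $T_n-t<H<T-t$, and write $\pi=(P_{t+u})_{0\le u\le H}$. To replay a plan from a later starting time, we need it to depend on prices alone. The next lemma arranges this.

**Lemma 2.** *Let $0\le u_0<\dots<u_r\le H$, let $D$ be a finite set, and let $\Phi\ge0$ be a Borel function of a point of $D^{r+1}$ and a price path. Let $a_i$ be $D$-valued and $\mathcal F_{t+u_i}$-measurable. Then there are $D$-valued Borel functions $b_i$ of $\pi|_{[0,u_i]}$ such that $\mathbb E\,\Phi(b(\pi),\pi)\ge\mathbb E\,\Phi(a,\pi)$.*

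*Proof.* Put $\Phi_r=\Phi(\cdot,\pi)$. For $i=r,\dots,0$ define
$$\Psi_i(d_0,\dots,d_i)=\mathbb E[\Phi_i(d_0,\dots,d_i)\mid\mathcal F_{t+u_i}],\qquad \Phi_{i-1}=\max_{d_i\in D}\Psi_i .$$
By independence of Brownian increments, each $\Psi_i(d_0,\dots,d_i)$ has a version that is a Borel function of $\pi|_{[0,u_i]}$. For adapted $a$,
$$\mathbb E\,\Phi_i(a_0,\dots,a_i)=\mathbb E\,\Psi_i(a_0,\dots,a_i)\le\mathbb E\,\Phi_{i-1}(a_0,\dots,a_{i-1}).$$
So $\mathbb E\,\Phi(a,\pi)\le\mathbb E\,\Phi_{-1}$. Equality holds for $b$ if each $b_i$ is the first maximizer of $\Psi_i(b_0,\dots,b_{i-1},\cdot)$. ∎

Regard a plan as a list $a$ of pairs (time elapsed since the start, size). Write $G(a,w,\vartheta)$ and $M(a,w,\vartheta)$ for its final cash and margin when it starts from $(x,y)$ with price path $w$ and initial lag $\vartheta$. For $\delta>0$ with $\delta^{3/2}<T-t-H$, and for $F\in\{G,M\}$, put
$$F_\delta(a,w)=\inf_{0\le h\le\delta^{3/2}}F\big(a,(1+\delta)w,\theta+h\big).$$
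Let $\Phi_\delta=U(G_\delta)$ where $M_\delta>0$, and $\Phi_\delta=0$ elsewhere.

**The rise outweighs the delay.** For $F\in\{G,M\}$, the quantity $F-x$ is positively homogeneous in the price path. The initial lag enters only through $f(-y,\cdot)$ and $f(\zeta_1,\cdot)$. For the plan $A$ we have $\zeta_1<0$, because $x<0\le x_1$. So (F3) gives, on each path,
$$F_\delta(A,\pi)=F(A)+\delta\,\big(F(A)-x\big)+O(\delta^{3/2}).$$
Since $F(A)-x\ge|x|>0$, we have $F_\delta(A,\pi)>F(A)\ge0$ for small $\delta$. By Fatou's lemma,
$$\liminf_{\delta\downarrow0}\mathbb E\,\Phi_\delta(A,\pi)\ge\mathbb E\,U(G(A)).\tag{6}$$

**Rounding.** Fix $\delta$. Define $A^m$ by rounding the elapsed times and the sizes of $A$ up to multiples of $1/m$. At each grid time in $[0,H]$ keep only the first order, with its size clipped to $[-m,m]$. Thus $A^m$ is an adapted sequence of decisions from a finite set, one decision being "no order".

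On each path, no order is lost or clipped once $m$ is large. Rounding up keeps the share balances nonnegative and keeps null orders null. Hence $F_\delta(A^m,\pi)\to F_\delta(A,\pi)$ by (F3). By Lemma 2, (U) and Fatou's lemma, there are nonanticipating Borel rules $B^m$, depending on the price path alone, with
$$\liminf_m\mathbb E\,\Phi_\delta(B^m(\pi),\pi)\ \ge\ \liminf_m\mathbb E\,\Phi_\delta(A^m,\pi)\ \ge\ \mathbb E\,\Phi_\delta(A,\pi).\tag{7}$$

**Replay.** Let
$$\rho=\inf\{s\ge t:P_s=(1+\delta)p\}\wedge(t+\delta^{3/2}),$$
$$\Gamma_\delta=\{P_\rho=(1+\delta)p\}\cap\{\ell>0\text{ on }[t,\rho]\}\in\mathcal F_\rho .$$
The maximum of $W-W_t$ on $[t,t+\delta^{3/2}]$ has the law of $\delta^{3/4}|Z|$, with $Z$ standard normal. The rise required of $W$ is only $O(\delta)$. Since $\ell$ is continuous and $\ell_t>0$, it follows that $\mathbb P(\Gamma_\delta)\to1$ as $\delta\downarrow0$.

By the strong Markov property, $\tilde\pi=(pP_{\rho+u}/P_\rho)_{u\le H}$ has the law of $\pi$ and is independent of $\mathcal F_\rho$. Consider the plan that waits until $\rho$ and then executes $B^m(\tilde\pi)$. On $\Gamma_\delta$ it meets the prices $(1+\delta)\tilde\pi$, with initial lag $\theta+(\rho-t)$. Lemma 1 therefore gives
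$$v_+\ \ge\ \mathbb E\big[\mathbf 1_{\Gamma_\delta}\,\Phi_\delta(B^m(\tilde\pi),\tilde\pi)\big]\ =\ \mathbb P(\Gamma_\delta)\;\mathbb E\,\Phi_\delta(B^m(\pi),\pi).$$
Let $m\to\infty$ and then $\delta\downarrow0$. By (7) and (6) we obtain (3). This completes the proof of the theorem. ∎

## 4. Vanishing fees

In [KP, §5] each order costs an extra fee $\eta>0$. The liquidation value is replaced by $L^\eta=\max(\text{cash},\,L-\eta)$, computed from the balances net of fees. The value $v_\eta$ is the supremum of $\mathbb E\,U(L^\eta_T)$ over strategies that keep the shares and $L^\eta$ nonnegative. Such strategies have finitely many orders, since the fees paid cannot exceed the frictionless wealth, which is a nonnegative supermartingale under the risk-neutral measure.

In [KP, §6] the fee is charged to the utility instead. The value is $\bar v_\eta=\sup_{\mathcal A^b_\ell}\mathbb E[U(X)-\eta N]$, where $N$ is the number of orders.

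**Corollary.** *As $\eta\downarrow0$, we have $\bar v_\eta\uparrow v$ under the hypotheses of (a), and $v_\eta\uparrow v$ under those of (b).*

*Proof.* Lowering the fee preserves admissibility and does not lower the payoff. So both families are monotone, and both are at most $v$. (For $v_\eta$, remove the fees and sell the remaining shares at $T$.)

A strategy in $\mathcal B$ with at most $n$ orders gives $\bar v_\eta\ge\mathbb E\,U(X)-n\eta$. If it also satisfies $L\ge\varepsilon$, then it is admissible for every fee $\eta\le\varepsilon/(n+1)$, and it gives $v_\eta\ge\mathbb E\,U(X-n\eta)$. Let $\eta\downarrow0$ and apply the theorem. ∎

The limit $v_\eta\uparrow v$ also holds when $t=T$ and $\ell_T>0$. In that case the best sale alone gives $v_\eta\ge U(x+pR(y,\theta)-\eta)$ for small $\eta$, and $v=U(x+pR(y,\theta))$.

## 5. The two exceptions are necessary

In the examples, $T=p=1$, $U(w)=\sqrt w$, and $f(e,u)=2/u$ for $e>0$. Examples 1 and 2 satisfy all the hypotheses of [KP].

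**Example 1: the case $t=T$.** Only the first order can raise cash, and the remaining shares can be discarded by a second order at the same instant. So $v=U(x+pR(y,\theta))$. With strictly increasing times, the only way to liquidate is a single block sale, which gives $U(\ell_T)$. Even that is unavailable if $\theta=0<y$. This settles exactly when the identities hold at $t=T$.

They can fail. Take $f(-q,u)=\tfrac12u\exp(-q)$ for $q>0$, with $x=\theta=1$ and $y=2$. The best sale raises $\tfrac12\exp(-1)$, while the block sale raises only $\exp(-2)$.

**Example 2: the proviso at $x=0$.** Take $\mu=0$, $t=\theta=\frac14$, $x=0$ and $y=1$. For $e<0$ let $f(e,u)=\phi(u)$, where $\phi:[0,1]\to[0,\frac12]$ is smooth and
$$\phi(0)=\phi(\tfrac12)=0<\phi(\tfrac14),\qquad \phi\le\eta\ \text{ on }[0,\tfrac34],\qquad\phi(1)=\tfrac12 .$$
Then $\ell_t>0$. Waiting until $T$ gives $v\ge\mathbb E\sqrt{P_1/2}$, a positive number that does not depend on $\eta$.

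A strategy with $L>0$ on $[t,T)$ must trade by time $\frac12$. All its lags are then at most $\frac34$, so it never sells above the price $\eta P$. Its cash plus $\eta P$ times its shares is therefore a nonnegative supermartingale starting at $\eta$. Its expected utility is at most $\sqrt\eta$. For small $\eta$, the second identity of [KP, Theorem 3.1] fails.

**Example 3: why §3.3 uses Brownian motion.** Sections 3.1 and 3.2 work for any positive continuous adapted price. For $x<0$, part (b) does not hold in that generality.

Take $P\equiv1$, $t=\theta=\frac14$, $x=-\frac14$ and $y=2$. Let $\phi$ be smooth, with values in $[0,\frac14]$, $\phi(0)=0$, and $\phi=\frac14$ on $[\frac14,1]$. For $0<\eta\le\frac14$ put $qf(-q,u)=\phi(u)g(q)$, where
$$g(q)=\begin{cases}2q-q^2,&0<q\le1,\\ 1+\big((q-2+\eta)^+\big)^2,&1\le q\le2,\end{cases}$$
and put $f(-q,u)=f(-2,u)$ for $q>2$. Then (F1)–(F3) hold and $\ell_t>0$.

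Selling one share at $t$ and one at $T$ yields cash $\frac14$. A strategy in $\mathcal B_+$ must begin by selling more than $2-\eta$ shares. After that, its cash plus shares is below $2\eta$ and cannot increase. So $v_+<v$ for small $\eta$.
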